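\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16cm,top=2cm,bottom=2cm,footskip=1cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial_b}
\newcommand{\ol}{\overline}
\newcommand{\g}{\mathfrak g}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{Quantization and singular reduction\\ for torsion free CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
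\maketitle

\begin{abstract}
Let a compact Lie group act on a compact torsion free CR manifold $X$ and on a rigid CR line bundle $L$. We prove that quantization commutes with reduction for every tensor power $L^k$ and every Reeb eigenvalue $\lambda$, with no regularity hypothesis on the moment map. For CR sections it is enough that the curvature $kR^L-2\lambda\mathcal L$ be positive on the zero level. If it is also semipositive everywhere and $X$ carries a positive line bundle, the result holds for Kohn--Rossi cohomology in every degree. An example shows that semipositivity cannot be omitted. We also expand the invariant Fourier--Szeg\H{o} kernel near every free orbit, allowing the zero level to move with the spectral parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

Guillemin and Sternberg \cite{GS} identified the invariant holomorphic sections of a positive line bundle with the holomorphic sections over the reduced manifold. Their conjecture for symplectic manifolds was proved in general by Meinrenken \cite{M}, and analytically by Tian--Zhang \cite{TZ}. In the K\"ahler case the theorem was extended to singular quotients by Sjamaar \cite{S}, and to higher cohomology by Teleman \cite{T}, Braverman \cite{B} and Zhang \cite{Z}. Teleman's theorem covers all degrees and arbitrary singular quotients of projective manifolds. The invariant Bergman kernel was studied by Ma--Zhang \cite{MZ}.

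For CR manifolds, Hsiao--Huang \cite{HH} and Hsiao--Ma--Marinescu \cite{HMM} proved that quantization commutes with reduction for large weights, or up to finite dimensional spaces. Galasso--Hsiao \cite{GH} considered a torsion free CR manifold with a positive line bundle $L$. There one has a family of moment maps $\hat\mu_t$, $t\in I$. They assume that zero is a regular value of each $\hat\mu_t$, that the action is free on the zero level, and that this level is independent of $t$. They then expand the invariant Fourier--Szeg\H{o} kernel and deduce quantization commutes with reduction for CR sections of $L^k$, $k\geq k_0$.

Recently Hsiao--Huang--Ma--Marinescu \cite{HHMM} removed the finite dimensional defect in \cite{HMM} for embeddable reductions. This gives all Reeb weights on Sasakian manifolds, and all powers of a holomorphic line bundle that is positive near the zero level. Their theorem does not need vanishing torsion, but it assumes a free action on the zero level and concerns degree zero. Galasso \cite{G} showed, for Hodge manifolds, that the statement for large $k$ implies the statement for all $k$, and suggested applying this to \cite{GH}. For regular reductions of Riemannian foliations there is an index theoretic version \cite{LLSS}. In this paper we treat torsion free CR manifolds for all $k$, all zero levels and all cohomological degrees.

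Our setting is as follows; the terminology is recalled in Section~\ref{s:prelim}. Let $X$ be a compact CR manifold of dimension $2n+1$ with a transversal CR vector field $T$, Reeb one form $\omega_0$ and Levi form $\mathcal L$. Let $(L,h^L)$ be a rigid Hermitian CR line bundle with connection $\nabla^L$ and curvature $R^L$. Let $G$ be a compact Lie group of dimension $d$. Throughout we make the following assumption.

\begin{ass}[Group action]\label{a:group}
$G$ acts on $X$ and on $(L,h^L)$ by CR automorphisms commuting with $T$, and $\C TX$ has a Hermitian metric invariant under $G$ and the flow of $T$.
\end{ass}

For $\xi\in\g$, let $\xi_X$ be the induced vector field and $\mathbf L_\xi$ the Lie derivative on sections. Define $\gamma,\mu:X\to\g^*$ by
\[
\nabla^L_{\xi_X}-\mathbf L_\xi=\tfrac i2\langle\gamma,\xi\rangle,\qquad \langle\mu,\xi\rangle=\omega_0(\xi_X).
\]
If $L$ has $G$-invariant local rigid CR frames, as is assumed in \cite{GH}, these are the moment maps used there. For $k\in\mathbb Z$ and $\lambda\in\R$ put
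\[
R_{k,\lambda}=kR^L-2\lambda\mathcal L,\qquad \hat\mu_{k,\lambda}=k\gamma-2\lambda\mu,\qquad Y=\hat\mu_{k,\lambda}^{-1}(0),\qquad X_G=Y/G .
\]
The set $Y$ depends on $(k,\lambda)$, and it may be singular or empty.

\begin{ass}[Curvature on the zero level]\label{a:curv}
$R_{k,\lambda}$ is positive definite at every point of $Y$.
\end{ass}

Let $H^q_{b,\lambda}(X,L^k)^G$ be the $\db$-cohomology of the smooth $G$-invariant $L^k$-valued $(0,q)$-forms satisfying $-iTu=\lambda u$. For $q=0$ this is the quantization space of \cite{GH}.

We quantize $X_G$ as one does a singular K\"ahler quotient \cite{S,HL}. Let $Z$ be the quotient of $Y$ by $G$ and by the closure of the flow of $T$, which is a torus. Let $\mathscr S$ be the following sheaf on $Z$. Its sections are the sections of $L^k|_Y$ which, near each fibre of $Y\to Z$, are restrictions of $G$-invariant CR sections with $-iTu=\lambda u$ defined on an open subset of $X$. Put
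\begin{equation}\label{e:def}
H^q_{b,\lambda}(X_G,L^k_G):=H^q(Z,\mathscr S).
\end{equation}

\begin{thm}[CR reduction]\label{t:red}
Suppose that Assumption~\ref{a:curv} holds.

{\rm(i)} The groups \eqref{e:def} are the $\db$-cohomology groups of the germs along $Y$ of $G$-invariant forms with $-iTu=\lambda u$.

{\rm(ii)} If zero is a regular value of $\hat\mu_{k,\lambda}$, then $X_G$ is a torsion free CR orbifold of dimension $2n-2d+1$, and it is a manifold if $G$ acts freely on $Y$. Restriction of forms identifies \eqref{e:def} with the $\lambda$-component of the usual Kohn--Rossi cohomology of $X_G$ with values in $L^k|_Y/G$.
\end{thm}

Thus restriction defines canonical maps
\[
\sigma^q:H^q_{b,\lambda}(X,L^k)^G\longrightarrow H^q_{b,\lambda}(X_G,L^k_G).
\]
Our two main results are the following.

\begin{thm}[Quantization commutes with reduction for sections]\label{t:zero}
Let $k\in\mathbb Z$ and $\lambda\in\R$ satisfy Assumption~\ref{a:curv}. Then $\sigma^0$ is an isomorphism, and it preserves the supremum norm.
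\end{thm}

\begin{thm}[Quantization commutes with reduction in all degrees]\label{t:all}
Let $k\in\mathbb Z$ and $\lambda\in\R$ satisfy Assumption~\ref{a:curv}, and let $R_{k,\lambda}$ be semipositive on $X$. Suppose that some line bundle $L_1$ satisfying Assumption~\ref{a:group} has $R^{L_1}-2t_1\mathcal L>0$ on $X$ for some $t_1\in\R$. Then $\sigma^q$ is an isomorphism for every $q\geq0$.
\end{thm}

\begin{cor}\label{c:main}
Suppose that $R^L-2t\mathcal L>0$ on $X$ for all $t$ in an interval $I$. Then
\[
H^q_{b,\lambda}(X,L^k)^G\cong H^q_{b,\lambda}(X_G,L^k_G)\qquad\text{for all }k\geq1,\ \lambda\in kI,\ q\geq0 .
\]
\end{cor}

In particular \cite[Theorem 1.4]{GH} holds with $k_0=1$, in every degree, and without \cite[Assumption 1.3]{GH}. An endpoint of $I$ is also allowed when Assumption~\ref{a:curv} holds there. With $k=0$, Theorem~\ref{t:all} gives singular reduction in all degrees on Sasakian manifolds, for every $\lambda$ with $-\lambda\mathcal L>0$.

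A compact complex manifold $M$ corresponds to $X=M\times S^1$ and $\lambda=0$. In that case Theorem~\ref{t:zero} removes global positivity from Sjamaar's theorem, and it removes freeness and regularity from \cite[Theorem 1.4]{HHMM} for $k\geq 1$. For a positive bundle on $M$, Theorem~\ref{t:all} recovers the theorem of Teleman by an analytic proof which uses no desingularization or shift of the level.

We turn to the kernel. Let $I$ be a bounded open interval on which $R^L-2t\mathcal L>0$. Write $\hat\mu_t=\gamma-2t\mu$ and $Y_t=\hat\mu_t^{-1}(0)$. For $0\leq\tau\in\mathcal C^\infty_c(I)$, let $P^G_{k,\tau^2}$ be the composition of the $G$-invariant Szeg\H{o} projection with $\tau^2(-iT/k)$. Given a local rigid CR frame $s$ with $|s|^2=e^{-2\Phi}$, let $P^G_{k,\tau^2,s}(x,y)$ be its kernel in the unit frame $e^{k\Phi}s^k$. Put
\[
\alpha_t=-2\Ima\db\Phi+t\omega_0,\qquad a_0(x,t)=(2\pi)^{-n-1}\det(R^L_x-2t\mathcal L_x)\,\tau^2(t).
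\]
Let $\mathsf g_t$ be the metric $(iR^L+t\,d\omega_0)(\cdot,J\cdot)$ on $HX$, extended to $TX$ with kernel $\R T$. Let $\vol_t(x)$ and $\widetilde\vol_t(x)$ be the volumes of the orbit $Gx$ for $\mathsf g_t$ and for $\mathsf g_t+\omega_0^2$.

\begin{thm}[Invariant Fourier--Szeg\H{o} kernel]\label{t:kernel}
The kernel of $P^G_{k,\tau^2}$ is $O(k^{-\infty})$ near $(x,y)$ unless $y\in Gx$ and $x\in Y_t$ for some $t\in I$. Suppose that $p\in\bigcup_{t\in I}Y_t$ has trivial stabilizer in $G$. Then the following holds for $x,y$ near $p$, with a constant $c>0$.

{\rm(a)} If $\mu(p)=0$, then
\[
P^G_{k,\tau^2,s}(x,y)=\int_I e^{ikA(x,y,t)}b(x,y,t,k)\,dt+O(k^{-\infty}),\qquad b\sim\sum_{j\geq0}k^{n+1-\frac d2-j}b_j,
\]
where $b$ has compact support in $t$ and $\Ima A\geq c(|\hat\mu_t(x)|^2+|\hat\mu_t(y)|^2)$. For $x\in Y_t$,
\[
b_0(x,x,t)=\frac{(4\pi)^{d/2}\,a_0(x,t)}{\vol_t(x)} .
\]

{\rm(b)} If $\mu(p)\neq0$, then
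\[
P^G_{k,\tau^2,s}(x,y)=e^{ikA(x,y)}b(x,y,k)+O(k^{-\infty}),\qquad b\sim\sum_{j\geq0}k^{n+\frac{1-d}2-j}b_j,
\]
where $\Ima A\geq c(\operatorname{dist}(x,Gy)^2+\inf_{t\in I}|\hat\mu_t(x)|^2)$. For $x\in Y_t$,
\[
b_0(x,x)=\frac{\sqrt\pi\,(4\pi)^{d/2}\,a_0(x,t)}{\big(\widetilde\vol_t(x)^2-\vol_t(x)^2\big)^{1/2}} .
\]

In both cases $A=0$ and $d_xA=-d_yA=\alpha_t$ when $x=y\in Y_t$.
\end{thm}

The hypotheses of \cite[Theorems 1.1, 1.2]{GH} force case (a) at every point of the zero level. Case (b) occurs where the level moves with $t$. There the kernel is smaller by a factor $k^{-1/2}$, and zero need not be a regular value of $\hat\mu_t$. We do not treat the kernel near orbits with nontrivial stabilizer; see \cite{G} for scaling limits on Hodge manifolds.

The proof of Theorem~\ref{t:zero} uses the monotonicity of invariant sections along the moment map flow, as in \cite{GS,S}. Without global positivity we do not know beforehand that the unstable set is analytic, so we extend across it by Rad\'o's theorem. The proof of Theorem~\ref{t:all} rests on a version of the Tian--Zhang estimate \cite{TZ} with a weight that is singular on a hypersurface. We use it as a Carleman estimate, in the manner of Andreotti--Vesentini \cite{AV}, to solve $\db$ with support away from $Y$. Theorem~\ref{t:kernel} is proved by averaging and stationary phase, as in \cite{HH,GH}, and is not used in the other proofs.

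\subsection{Examples}

\begin{exmp}[Moving and singular levels]
Let $X=S^{2n+1}$, and let $T$ rotate $z_j$ with speed $\beta_j>0$. Let $G=S^1$ act with weights $a_j\in\mathbb Z$. Let $L$ be trivial, with $G$ acting on it so that the invariant sections are the functions of weight one. Then $R^L-2t\mathcal L>0$ for $t>0$, and
\[
Y_t=\Big\{z\in X;\ \sum_j(\beta_j-ta_j)|z_j|^2=0\Big\}.
\]
These levels move with $t$, and zero is a critical value when $\beta_j=ta_j$ for some $j$. Corollary~\ref{c:main} applies for all $\lambda>0$. Only case (b) of Theorem~\ref{t:kernel} occurs.
\end{exmp}

In the next two examples $X=M\times S^1$, $k=1$ and $\lambda=0$, and we work on $M$.

\begin{exmp}[Assumption~\ref{a:curv} is needed]
Let $S^1$ rotate $M=\mathbb P^1$ and let $L=K_M$ with the round metric. Then $Y$ is the equator. The invariant section $dz/z$ near $Y$ does not extend to $M$.
\end{exmp}

\begin{exmp}[Semipositivity is needed in Theorem~\ref{t:all}]
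Let $G=SU(2)\times S^1$. Identify $\g^*$ with $\R^3\times\R$ so that the weights of $\C^2$ have length one. We normalize moment maps so that the image for $\mathcal O(1)$ is described by the weights of its sections.

On $\mathbb P^2$, let the coordinate $z_0$ be invariant, and let $z_1,z_2$ span the standard representation of $SU(2)$ with $S^1$-weight one. The moment map of $H=\mathcal O_{\mathbb P^2}(1)$ is $(ae,a)$, where $a=1-|z_0|^2/|z|^2$ and $|e|=1$. Let $\chi$ be the trivial bundle with moment map $(0,1)$. Then $K_{\mathbb P^2}=H^{-3}\chi^2$ equivariantly.

Let $Q=\{\det A=y_0^2\}\subset\mathbb P^4$, where $A$ is a $2\times2$ matrix. Let $SU(2)$ act on $A$ from the left, and let $S^1$ act trivially. The moment map of $\mathcal O_Q(1)$ is $(w,0)$ with $|w|\leq1$. Where $w=0$ the matrix $A$ is invertible and $y_0\neq0$, so $SU(2)$ acts freely there.

Put $F=H^4\chi^{-1}$. Let $\pi:M\to\mathbb P^2\times Q$ be the $\mathbb P^1$-bundle with $\pi_*\mathcal O_M(1)=\mathcal O\oplus F$, and let
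\[
L=K_{\mathbb P^2}\otimes\mathcal O_Q(1)\otimes\mathcal O_M(4)
\]
with its natural metric. Let $r:M\to[0,4]$ be the moment map of the fibre rotation on $\mathcal O_M(4)$. The curvature of $L$ is $(4r-3)R^H+R^{\mathcal O_Q(1)}$ plus a vertical form which is positive on the fibres. Its moment map is
\[
\big((4r-3)ae+w,\ (4r-3)a+2-r\big).
\]
On the zero level we have $|r-2|=|w|\leq1$. Hence $4r-3\geq1$ and $L$ is positive there. Also $a=(r-2)/(4r-3)<1$, so $z_0\neq0$. The level is nonempty, since it contains the points with $a=0$, $w=0$, $r=2$.

The action on the zero level is free. Indeed, trivialize $F$ by $z_0^4$. Since $0<r<4$, the fibre coordinate lies in $\C^*$. It is fixed by $SU(2)$ and has $S^1$-weight $\pm1$, so stabilizers lie in $SU(2)$. They are trivial if $a>0$, and if $a=0$ then $w=0$.

Now $K_{\mathbb P^2}\otimes\mathcal O_Q(1)$ is a direct summand of $\pi_*L$. The generator of $H^2(\mathbb P^2,K_{\mathbb P^2})$, multiplied by $y_0$, therefore gives a nonzero class in $H^2(M,L)^G$. This class is exact over $\{z_0\neq0\}$, which contains the zero level. So $\sigma^2$ is not injective, although $M$ is a connected projective manifold and $G$ acts freely on a nonempty zero level on which $L$ is positive.
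\end{exmp}

\section{Preliminaries}\label{s:prelim}

\subsection{CR geometry and CR line bundles}\label{s:cr}

Let $HX=\operatorname{Re}T^{1,0}X$, with complex structure $J$. A real vector field $T$ is transversal CR if $TX=HX\oplus\R T$ and its flow preserves $T^{1,0}X$. The form $\omega_0$ is defined by $\omega_0|_{HX}=0$ and $\omega_0(T)=1$. The Levi form is $\mathcal L(U,\ol V)=-\frac1{2i}d\omega_0(U,\ol V)$. In \cite{GH} the field $T$ has the opposite sign. With our sign, the eigenvalue $\lambda$ of $-iT$ corresponds to $R_{k,\lambda}$, as \eqref{e:omega} shows.

A Hermitian CR line bundle $L$ is rigid if $T$ is lifted to $L$ and there are local CR frames $s$ with $Ts=0$ and $|s|^2=e^{-2\Phi}$, $T\Phi=0$. The formula $\nabla^Ls=-2\partial_b\Phi\otimes s$ defines a Hermitian connection, whose curvature is $R^L=d(\db\Phi-\partial_b\Phi)$.

By \cite{BRT}, every point has a canonical chart $B\times(-\varepsilon,\varepsilon)$, $B\subset\C^n$, with coordinates $(z,x_{2n+1})$. In it the $z_j$ are CR, $T=\partial/\partial x_{2n+1}$, and there is a CR function $\zeta$ with $T\zeta=1$. We identify $HX$ with the pullback of $TB$, and we call an object \emph{basic} if it is locally pulled back from $B$.

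Fix $(k,\lambda)$, and put
\begin{equation}\label{e:omega}
E=L^k,\qquad\nabla=\nabla^{L^k}-i\lambda\omega_0,\qquad\omega=i\nabla^2=ikR^L+\lambda\,d\omega_0 .
\end{equation}
Then $-i\omega(U,\ol U)=R_{k,\lambda}(U,\ol U)$ for $U\in T^{1,0}X$. The CR frames $e^{i\lambda\zeta}s^k$ are annihilated by $\nabla_T=T-i\lambda$. So $(E,\nabla)$ is locally the pullback of a Hermitian holomorphic line bundle on $B$ with its Chern connection. The forms with $-iTu=\lambda u$ are exactly the basic $E$-valued forms, and $\db$ acts on them as the Dolbeault operator of $B$.

Let $\omega'$ be a closed, basic, positive $(1,1)$-form. The volume form of the metric $\omega'(\cdot,J\cdot)+\omega_0^2$ is locally the product of the K\"ahler volume form of $B$ with $dx_{2n+1}$. Hence gradients, divergences and formal adjoints of basic objects can be computed on $(B,\omega')$.

\subsection{The weighted Fourier--Szeg\H{o} operator}

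Let $P_{k,\tau^2}$ be the operator $P^G_{k,\tau^2}$ for the trivial group. We write $O(k^{-\infty})$ for kernels all of whose derivatives decay faster than any power of $k$, locally uniformly. The following theorem is due to Herrmann--Hsiao--Li \cite{HHL} and Hsiao--Li--Marinescu \cite{HLM}. We use it as stated in \cite[Theorems 2.2, 2.3, 4.1 and Section 4.2]{GH}.

\begin{thm}\label{t:hhl}
Let $I$ and $\tau$ be as in Theorem~\ref{t:kernel}. The kernel of $P_{k,\tau^2}$ is $O(k^{-\infty})$ off the diagonal. In a small canonical chart, with $x=(z,x_{2n+1})$ and $y=(w,y_{2n+1})$,
\[
P_{k,\tau^2,s}(x,y)=\int_Ie^{ik\varphi(x,y,t)}a(x,y,t,k)\,dt+O(k^{-\infty}).
\]
Here $a$ is a classical symbol of order $n+1$, compactly supported in $t$, whose leading term on the diagonal is $a_0(x,t)$. The phase has the form $\varphi=t(x_{2n+1}-y_{2n+1})+\varphi_0(z,w,t)$, and
\begin{gather}
\varphi=0\quad\text{and}\quad d_x\varphi=-d_y\varphi=\alpha_t\quad\text{for }x=y,\label{e:ph1}\\
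\Ima\varphi\geq c|z-w|^2,\qquad\Ima\varphi+|\partial_t\varphi|^2\geq c|x-y|^2,\label{e:ph2}\\
\varphi(x,y,t)+\varphi(y,x,t)=\tfrac i2\mathsf g_t(x-y,x-y)+O(|x-y|^3).\label{e:ph3}
\end{gather}
\end{thm}

Formula \eqref{e:ph3} is the symmetric part of the Hessian given in \cite[Theorem 2.3]{GH}.

\section{CR manifolds with group action}\label{s:group}

\subsection{The moment map and its flow}

Lift the flow of $T$ to $E$ by means of $\nabla_T$. It acts by isometries of the unit circle bundle of $E$, so its closure is a torus $\mathbb T$. The compact group $K=G\times\mathbb T$ acts on $X$ and $E$ and preserves the CR structure, $T$, the metric and $\nabla$. We have $Z=Y/K$.

In Sections~\ref{s:group}--\ref{s:all}, \emph{invariant} means $K$-invariant. Thus the invariant $E$-valued forms are the $G$-invariant forms with $-iTu=\lambda u$.

For $\xi$ in the Lie algebra $\mathfrak k$ of $K$, define a function $m^\xi$ by the first of the following identities. The second follows from the invariance of $\nabla$.
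\begin{equation}\label{e:kostant}
\nabla_{\xi_X}-\mathbf L_\xi=im^\xi,\qquad dm^\xi=\iota_{\xi_X}\omega .
\end{equation}
We have $m^T=0$. The restriction to $\g$ is the map $m=\frac12\hat\mu_{k,\lambda}:X\to\g^*$.

Fix an $\operatorname{Ad}$-invariant inner product on $\g$ and an orthonormal basis $\xi_1,\dots,\xi_d$. Let $\xi^H$ denote the component of $\xi_X$ in $HX$. It is basic and projects to a real holomorphic vector field on $B$. For a $K$-equivariant map $\nu:X\to\g^*$ with components $\nu_a$, put
\[
V_\nu=\sum_a\nu_aJ\xi_a^H,\qquad\mathcal D_\nu=\db\iota_\nu+\iota_\nu\db ,
\]
where $\iota_\nu$ is contraction with $V_\nu^{0,1}=\frac12(V_\nu+iJV_\nu)$. The vector field $V_\nu$ is invariant.

\begin{lem}\label{l:transport}
On invariant forms, $2\mathcal D_\nu$ equals $\nabla_{V_\nu}$ plus a bundle endomorphism, for any choice of connection on forms. On invariant sections, $2\mathcal D_\nu=\nabla_{V_\nu}+\langle m,\nu\rangle$.
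\end{lem}

\begin{proof}
The operator $2\mathcal D_\nu$ differs from $\nabla_{V_\nu}+i\nabla_{JV_\nu}$ by a term of order zero, and the two agree on sections. Now $JV_\nu=-\sum\nu_a\xi_a^H$. On invariant forms $\nabla_{\xi^H}$ acts as a bundle endomorphism, and on invariant sections it acts as $im^\xi$.
\end{proof}

In particular, a local invariant CR section $u$ satisfies
\begin{equation}\label{e:mono}
\nabla_{V_m}u=-|m|^2u,\qquad V_m|u|^2=-2|m|^2|u|^2 .
\end{equation}

For the rest of this section suppose that Assumption~\ref{a:curv} holds. Give $N=X\times\R$ the complex structure which extends $J$ by $J\partial_r=T$, where $r$ is the coordinate on $\R$. It is integrable because $T$ is CR, and the local projections $N\to B$ are holomorphic. So $E$ pulls back to a $K$-equivariant holomorphic line bundle on $N$. The form
\[
\widetilde\omega=\omega+d(r\omega_0)
\]
is closed, of type $(1,1)$, and positive near $Y\times\{0\}$. The action of $K$ has the moment map $\widetilde m^\xi=m^\xi-r\omega_0(\xi_X)$, and $\widetilde m^T=-r$. At points of $Y\times\{0\}$, the value of $\widetilde m$ vanishes on $\g$ and is therefore fixed by the coadjoint action.

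Let $\phi_s$ be the flow of $-V_m$. The next lemma adapts Duistermaat's argument, as presented in \cite{L}.

\begin{lem}\label{l:flow}
There are $c,C,\epsilon>0$ with the following property. If $|m(x)|<c$, then $|m(\phi_sx)|$ is nonincreasing for $s\geq0$, the point $\phi_sx$ converges to a point of $Y$ as $s\to\infty$, and $\operatorname{dist}(x,\phi_sx)\leq C|m(x)|^\epsilon$ for all $s\geq0$.
\end{lem}

\begin{proof}
Put $f=\frac12|m|^2$. By \eqref{e:kostant}, near $Y$ the field $V_m$ is the gradient of $f$ for the metric $\omega(\cdot,J\cdot)+\omega_0^2$. By the Marle--Guillemin--Sternberg normal form, $\widetilde m$ is real analytic in suitable coordinates near each point of $Y\times\{0\}$; see \cite{L}. In these coordinates $X=\{\widetilde m^T=0\}$ is an analytic hypersurface, and $f$ is analytic on it. The \L ojasiewicz inequality and compactness give $f^\theta\leq C|V_m|$ near $Y$, for some $\theta\in(0,1)$. So along a trajectory outside $Y$,
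\[
-\frac d{ds}f^{1-\theta}=(1-\theta)f^{-\theta}|V_m|^2\geq\frac{1-\theta}C|V_m| .
\]
The trajectory therefore has length at most $C'f(x)^{1-\theta}$. Its limit is a zero of $V_m$ near $Y$, and so lies in $Y$.
\end{proof}

\subsection{CR reduction: proof of Theorem~\ref{t:red}}

Let $\mathscr A^q$ be the sheaf on $Z$ whose stalk at an orbit $O\subset Y$ consists of the germs along $O$ of invariant $E$-valued $(0,q)$-forms on $X$. Invariant partitions of unity show that it is fine. Its global sections are the germs along $Y$ of invariant forms. Part (i) of the theorem follows from the next lemma.

\begin{lem}\label{l:resolution}
The complex $(\mathscr A^\bullet,\db)$ is a resolution of $\mathscr S$.
\end{lem}

\begin{proof}
By definition, restriction to $Y$ maps the kernel of $\db$ in $\mathscr A^0$ onto $\mathscr S$. To see that it is injective, let $u$ be an invariant CR section near $O$ which vanishes on $Y$. By Lemma~\ref{l:flow}, if $x$ is close to $O$, then $\phi_sx$ stays in the domain of $u$ and converges to a point of $Y$ in that domain. By \eqref{e:mono}, $|u(\phi_sx)|$ is nondecreasing. Hence $u(x)=0$.

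Let $\alpha$ be a closed invariant $(0,q)$-form near $O$, with $q\geq1$. Since $\widetilde m$ is constant on $O\times\{0\}$, this orbit is isotropic for $\widetilde\omega$, and hence totally real in $N$. The square of the distance to it, for an invariant metric, is strictly plurisubharmonic nearby. By Grauert's solution of the Levi problem, the small tubes around $O\times\{0\}$ are Stein.

The pullback of the basic form $\alpha$ to such a tube is $\ol\partial$-closed, so it equals $\ol\partial\beta$ for some $\beta$. Average $\beta$ over $K$, and restrict it to $T^{0,1}X$ along $r=0$. This gives an invariant solution of $\db\beta=\alpha$ near $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:red}\,{\rm(ii)}]
By \eqref{e:kostant}, regularity means that the $\xi_a^H$ are linearly independent along $Y$. In particular $G$ acts locally freely on $Y$. The span $\g^H$ of these vectors is isotropic along $Y$. Let $\mathcal N$ be the orthogonal complement of $\g^H\oplus J\g^H$ in $HX|_Y$ for $\omega(\cdot,J\cdot)$. Then
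\[
TY=\mathcal N\oplus\g^H\oplus\R T=\mathcal N\oplus\{\xi_X;\ \xi\in\g\}\oplus\R T,\qquad TX|_Y=TY\oplus J\g^H .
\]
Thus $T^{0,1}Y:=T^{0,1}X\cap\C TY$ is the $(0,1)$-part of $\C\mathcal N$. It is involutive and invariant, and has rank $n-d$. It descends to a CR structure on $X_G$, for which $T$ is transversal and CR.

Let $\mathscr B^q$ be the fine sheaf on $Z$ of invariant sections of $\Lambda^q(T^{0,1}Y)^*\otimes E$. The global sections of $\mathscr B^\bullet$ form the $\lambda$-component of the Kohn--Rossi complex of $X_G$. We construct a right inverse of the restriction $\mathscr A^\bullet\to\mathscr B^\bullet$ which commutes with $\db$.

Near a point of $Y$, the $(1,0)$-parts of the $\xi_a^H$ are independent holomorphic vector fields on $B$. They span a Lie algebra, which lifts to $E$. After shrinking $B$, the holomorphic Frobenius theorem gives a holomorphic submersion $\pi:B\to B'$ with fibres tangent to $\g^H\oplus J\g^H$, and a $\g$-invariant holomorphic frame $e$ of $E$.

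The induced map $Y\to B'$ is a local submersion whose fibres are the local orbits of $G\times\R$. It maps $T^{0,1}Y$ isomorphically to $T^{0,1}B'$. Hence a section of $\mathscr B^q$ is locally the restriction of $\pi^*\beta\otimes e$, for a unique $(0,q)$-form $\beta$ on $B'$. The germ of $\pi^*\beta\otimes e$ along $Y$ does not depend on the choice of $\pi$ and $e$. So these germs patch together and are invariant. This is the required right inverse.

It follows that $\mathscr B^\bullet$ is a direct summand of $\mathscr A^\bullet$. By Lemma~\ref{l:resolution}, it is exact in positive degrees and its kernel in degree zero is $\mathscr S$. So restriction is a morphism between two fine resolutions of $\mathscr S$, and it induces an isomorphism in cohomology.
\end{proof}

\section{Proof of Theorem~\ref{t:zero}}

Let $u\neq0$ be a global invariant CR section. At a maximum of $|u|$, equation \eqref{e:mono} gives $m=0$. So $\sup_X|u|=\sup_Y|u|$, and $\sigma^0$ is injective.

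For surjectivity, Lemma~\ref{l:resolution} lets us start with an invariant CR section $u$ on $U_0=\{|m|<2c\}$. We take $c>0$ so small that Lemma~\ref{l:flow} applies on $U_0$. Then $\phi_s(U_0)\subset U_0$ for $s\geq0$. Put
\[
U=\bigcup_{s\geq0}\phi_{-s}(U_0).
\]
The first equation in \eqref{e:mono} is a linear ordinary differential equation along the trajectories. Solving it extends $u$ uniquely to a smooth invariant section on $U$.

We claim that the extension is CR. By Lemma~\ref{l:transport}, $\mathcal D_mu=0$ on $U$. Since $\mathcal D_m$ commutes with $\db$, the invariant form $\db u$ satisfies $\mathcal D_m\db u=0$. By Lemma~\ref{l:transport} again, this is a homogeneous linear equation along the trajectories. Every trajectory in $U$ meets $U_0$, where $\db u=0$. So $\db u=0$ on $U$.

Next we show that $u$ tends to zero at $\partial U$. Let $C_0=\{|m|\leq c\}$. For $x\in U$, let $s(x)$ be the first time $s\geq0$ at which $\phi_sx\in C_0$. It is finite by Lemma~\ref{l:flow}. Before that time $|m|>c$ on the trajectory, so \eqref{e:mono} gives
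\[
|u(x)|\leq e^{-c^2s(x)}\max_{C_0}|u| .
\]
The set $\{s(x)\leq s_0\}=\bigcup_{0\leq s\leq s_0}\phi_{-s}(C_0)$ is a compact subset of $U$. Hence $s(x)\to\infty$ and $u(x)\to0$ as $x\to\partial U$.

Extend $u$ by zero outside $U$. The result is continuous and invariant. In a canonical chart it is given by a continuous function on $B$ which is holomorphic wherever it is nonzero. By Rad\'o's theorem \cite{N}, such a function is holomorphic on $B$. So $u$ is a global invariant CR section. \qed

\section{Proof of Theorem~\ref{t:all}}\label{s:all}

\subsection{An estimate for invariant forms}

Let $\omega'$ be an invariant, closed, basic, positive $(1,1)$-form. Let $\nu:X\to\g^*$ be a $K$-equivariant map with $d\nu^\xi=\iota_{\xi_X}\omega'$. In this section all metric notions refer to $\omega'(\cdot,J\cdot)+\omega_0^2$. On forms, $\nabla$ is the basic connection induced by the Levi-Civita connection of $(B,\omega')$ and the connection of $E$.

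Put $f=\frac12|\nu|^2$ and $V=V_\nu$, so that $V$ is the gradient of $f$. Let $H=\nabla V$ be the Hessian of $f$ on $B$. Write $H=H_+-H_-$ for its decomposition into positive and negative parts. Put also
\[
\Gamma=\sum_ad\nu_a\otimes J\xi_a^H .
\]
Since $J\xi_a^H$ is the gradient of $\nu_a$, the endomorphism $\Gamma$ is symmetric and nonnegative.

For a real endomorphism $A$ of $TB$, let $\Lambda(A)$ be the derivation of the algebra of $(0,\bullet)$-forms which sends a $(0,1)$-form $\alpha$ to $(\alpha\circ A)^{0,1}$. Then $\Lambda(JA)=-i\Lambda(A)$. If $A$ is symmetric and nonnegative, then $\Lambda(A)$ is Hermitian and nonnegative on $(0,1)$-forms, with trace $\frac12\Tr A$. Therefore, in every degree,
\begin{equation}\label{e:lambda}
0\leq\Lambda(A)\leq\tfrac12\Tr A .
\end{equation}

\begin{lem}\label{l:kahler}
On invariant forms, $2\mathcal D_\nu=\nabla_V+\langle m,\nu\rangle+\Lambda(H+\Gamma)$.
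\end{lem}

\begin{proof}
Since $B$ is K\"ahler, $2\mathcal D_\nu=\nabla_V+i\nabla_{JV}+2\Lambda(H)$. On forms we have $\mathbf L_\xi=\nabla_{\xi^H}-im^\xi+\Lambda(\nabla\xi^H)$. Also $JV=-\sum\nu_a\xi_a^H$ and $\sum\nu_aJ\nabla\xi_a^H=H-\Gamma$. So on invariant forms
\[
i\nabla_{JV}=\langle m,\nu\rangle+i\Lambda\Big(\sum_a\nu_a\nabla\xi_a^H\Big)=\langle m,\nu\rangle-\Lambda(H-\Gamma).\qedhere
\]
\end{proof}

Let $c>0$ be a regular value of $f$. Put $\delta=f-c$ and $W=\{\delta>0\}$. On $W$ define
\[
\ol\partial_\kappa=\delta^{-\kappa}\db\,\delta^\kappa=\db+\kappa\delta^{-1}\db f\wedge,\qquad\ol\partial_\kappa^*=\db^*+\kappa\delta^{-1}\iota_\nu,\qquad D_\kappa=\ol\partial_\kappa+\ol\partial_\kappa^* .
\]
Let $\mathcal C$ be the space of smooth invariant forms of all degrees with compact support in $W$.

\begin{prop}\label{p:est}
Suppose that $\langle m,\nu\rangle>0$ on $\ol W$. There is $c_0>0$ such that, for all large $\kappa$,
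\begin{equation}\label{e:est}
\norm{D_\kappa u}^2\geq c_0\kappa\norm{\delta^{-1}u}^2,\qquad u\in\mathcal C .
\end{equation}
\end{prop}

\begin{proof}
Put $w=|V|/\delta$. The constants below do not depend on $\kappa$ or $u$. Since $\ol\partial_\kappa^2=0$ and $|\db f|^2=\frac12|V|^2$,
\begin{equation}\label{e:1}
\norm{D_\kappa u}^2=\norm{D_0u}^2+\tfrac12\kappa^2\norm{wu}^2+2\kappa\operatorname{Re}\big(\delta^{-1}\mathcal D_\nu u-\delta^{-2}\db f\wedge\iota_\nu u\,\big|\,u\big).
\end{equation}
By the Lichnerowicz formula on $B$,
\begin{equation}\label{e:2}
\norm{D_0u}^2\geq\tfrac12\norm{\nabla u}^2-C\norm u^2 .
\end{equation}
We have $\operatorname{div}(V/\delta)=\delta^{-1}\Tr H-w^2$. By \eqref{e:lambda} we also have $\Lambda(H+\Gamma)\geq-\frac12\Tr H_-$. So Lemma~\ref{l:kahler} and integration by parts show that the last term of \eqref{e:1} is at least
\begin{equation}\label{e:3}
\kappa\int\Big(\delta^{-1}\big(\langle m,\nu\rangle-\tfrac12\Tr H-\tfrac12\Tr H_-\big)-Cw^2\Big)|u|^2 .
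\end{equation}

It remains to bound $\norm{\nabla u}$ from below. Choose $\eta>0$ with $2n\eta\leq\langle m,\nu\rangle$ on $\ol W$, and put
\[
S=H(H^2+\eta^2)^{-1/2}.
\]
This is a smooth basic symmetric endomorphism. Its norm is at most some $\rho<1$, and
\[
\Tr(SH)\geq\Tr H_++\Tr H_--2n\eta,\qquad\operatorname{div}(SV/\delta)=\delta^{-1}\Tr(SH)+O(w+w^2).
\]
Expand $\norm{\nabla u+\kappa\delta^{-1}(SV)^\flat\otimes u}^2\geq0$ and integrate the cross term by parts. This gives
\begin{equation}\label{e:4}
\norm{\nabla u}^2\geq\int\Big(\kappa\delta^{-1}\Tr(SH)-\rho^2\kappa^2w^2-C\kappa(w+w^2)\Big)|u|^2 .
\end{equation}

Insert \eqref{e:2}--\eqref{e:4} in \eqref{e:1}. The coefficient of $\kappa\delta^{-1}$ is
\[
\langle m,\nu\rangle+\tfrac12\Tr(SH)-\tfrac12\Tr H-\tfrac12\Tr H_-\geq\langle m,\nu\rangle-n\eta+\tfrac12\Tr H_-\geq n\eta .
\]
Hence
\[
\norm{D_\kappa u}^2\geq\int\Big(\tfrac12(1-\rho^2)\kappa^2w^2+n\eta\kappa\delta^{-1}-C\kappa(w+w^2)-C\Big)|u|^2 .
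\]
We have $C\kappa w\leq\frac14(1-\rho^2)\kappa^2w^2+C'$, and $\delta$ is bounded above. So for large $\kappa$ the bracket is at least
\[
c_1\kappa(w^2+\delta^{-1})=c_1\kappa\,\delta^{-2}(|V|^2+\delta)
\]
with $c_1>0$. Since $c$ is a regular value, $|V|^2+\delta$ has a positive minimum on $\ol W$.
\end{proof}

\subsection{Solving $\db$ with support away from $Y$}

We write $T_E=T-i\lambda$ for the generator of the lifted flow on $E$-valued forms.

\begin{prop}\label{p:solve}
Suppose that $\langle m,\nu\rangle>0$ on $\ol W$. Let $\alpha\in\mathcal C$ be $\db$-closed, and let $W'$ be a neighbourhood of $\ol W$. Then $\alpha=\db\beta$ for a smooth invariant form $\beta$ supported in $W'$.
\end{prop}

\begin{proof}
\emph{Step 1: density.} We show that, for large $\kappa$, the space $D_\kappa\mathcal C$ is dense among the invariant $L^2$ forms on $W$. Let $v$ be such a form, orthogonal to $D_\kappa\mathcal C$. Averaging test forms over $K$ shows that $D_\kappa v=0$ on $W$. The operator $D_\kappa^2-T_E^2$ is elliptic and annihilates $v$, so $v$ is smooth on $W$.

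Let $\chi\in\mathcal C^\infty(\R)$ vanish on $(-\infty,\frac12]$ and equal $1$ on $[1,\infty)$. The functions $h_\varepsilon=\delta\,\chi(\delta/\varepsilon)$ have differentials bounded independently of $\varepsilon$. Hence $\norm{D_\kappa(h_\varepsilon v)}\leq C_0\norm v$, with $C_0$ independent of $\varepsilon$ and $\kappa$. Apply \eqref{e:est} to $h_\varepsilon v\in\mathcal C$ and let $\varepsilon\to0$. We get $c_0\kappa\norm v^2\leq C_0^2\norm v^2$. So $v=0$ once $c_0\kappa>C_0^2$. Fix such a $\kappa$.

\emph{Step 2: an $L^2$ solution.} The form $\alpha_\kappa=\delta^{-\kappa}\alpha$ is $\ol\partial_\kappa$-closed. Choose $u_j\in\mathcal C$ with $D_\kappa u_j\to\alpha_\kappa$. By \eqref{e:est}, the $u_j$ converge in $L^2$. The form $\ol\partial_\kappa^*u_j$ is orthogonal to both $\alpha_\kappa$ and $\ol\partial_\kappa u_j$, so $\ol\partial_\kappa u_j\to\alpha_\kappa$.

Extend $\delta^\kappa u_j$ by zero. These forms converge in $L^2(X)$ to an invariant form $\beta_0$ supported in $\ol W$. Moreover $\db(\delta^\kappa u_j)\to\alpha$. So $\db\beta_0=\alpha$ on $X$, in the sense of distributions.

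\emph{Step 3: smoothing.} The operator $\Delta=D_0^2-T_E^2$ on $X$ is nonnegative and elliptic, with scalar principal symbol. It commutes with $K$ and with $\db$. Let $\psi$ be an even Schwartz function with $\psi(0)=1$ whose Fourier transform is supported in $[-\varepsilon,\varepsilon]$. Put $\psi_1(x)=(1-\psi(x))/x^2$. By the Paley--Wiener theorem, the Fourier transform of $\psi_1$ is also supported in $[-\varepsilon,\varepsilon]$.

By finite propagation speed for $\cos(s\sqrt\Delta)$, the operators $\psi(\sqrt\Delta)$ and $\psi_1(\sqrt\Delta)$ enlarge supports by a distance $O(\varepsilon)$. The first is smoothing, and the second preserves smoothness. So for small $\varepsilon$ the form
\[
\beta=\psi(\sqrt\Delta)\beta_0+\db^*\psi_1(\sqrt\Delta)\alpha
\]
is smooth, invariant and supported in $W'$. On closed invariant forms $\db\db^*=\Delta$. Therefore
\[
\db\beta=\psi(\sqrt\Delta)\alpha+\Delta\psi_1(\sqrt\Delta)\alpha=\alpha .\qedhere
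\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Let $\mathcal K^\bullet$ be the complex of invariant forms on $X$ that vanish near $Y$. There is an exact sequence of complexes
\[
0\to\mathcal K^\bullet\to\Omega^{0,\bullet}(X,E)^K\to\mathscr A^\bullet(Z)\to0 .
\]
By Theorem~\ref{t:red}\,(i), it suffices to show that $\mathcal K^\bullet$ is exact.

Let $\alpha\in\mathcal K^q$ be closed. Choose $a>0$ with $|m|>4a$ on its support. Let $\omega_1$ and $m_1$ be the form \eqref{e:omega} and the moment map associated with the bundle $L_1$ and the pair $(1,t_1)$. Choose $\varepsilon>0$ with $\varepsilon|m_1|<a$, and put
\[
\omega'=\omega+\varepsilon\omega_1,\qquad\nu=m+\varepsilon m_1 .
\]
The form $\omega'$ is positive because $\omega$ is semipositive. By Sard's theorem, $f=\frac12|\nu|^2$ has a regular value $c$ with $2a<\sqrt{2c}<3a$. On the support of $\alpha$ we have $|\nu|>3a$, so $\alpha\in\mathcal C$. On $\ol W$ we have
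\[
\langle m,\nu\rangle\geq|\nu|(|\nu|-a)>0 .
\]
In particular $\ol W\cap Y=\emptyset$. Proposition~\ref{p:solve}, with $W'=X\setminus Y$, gives $\beta\in\mathcal K^{q-1}$ with $\db\beta=\alpha$. For $q=0$ this says that $\alpha=0$.
\end{proof}

Corollary~\ref{c:main} is the case $L_1=L$, $t_1=\lambda/k$.

\section{Proof of Theorem~\ref{t:kernel}}

We use the stationary phase theorem of Melin--Sj\"ostrand \cite[Section 2]{MS} in the following form. Let $\Psi(v,w)$, $v\in\R^N$, be smooth with $\Ima\Psi\geq0$. Suppose that at some point $\Psi$ is real, $d_v\Psi=0$, and the Hessian $Q$ in $v$ is invertible. For a classical symbol $a$ supported near that point,
\[
\int e^{ik\Psi}a\,dv=e^{ikA(w)}b(w,k)+O(k^{-\infty}),\qquad\Ima A\geq c\inf_v\big(\Ima\Psi+|d_v\Psi|^2\big).
\]
Here $b$ is classical, and its order is that of $a$ minus $N/2$. At a real critical point where $\Psi$ is real, $A=\Psi$ and $d_wA=d_w\Psi$, and the leading term of $b$ is that of $a$ times $(2\pi)^{N/2}\det(Q/i)^{-1/2}$.

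\subsection{The phase}

Let $dg$ be the Haar probability measure on $G$. Then
\[
P^G_{k,\tau^2}(x,y)=\int_GP_{k,\tau^2}(x,gy)\circ g\;dg .
\]
By Theorem~\ref{t:hhl}, this is negligible near $(x,y)$ if $y\notin Gx$. Otherwise we translate $y$ and suppose that $x,y$ are near one point $p$. Only a neighbourhood of the stabilizer $G_p$ contributes to the integral.

Put $e=e^\Phi s$ and $y'=\exp(v)y$. For small $v\in\g$, define a real function $\vartheta$ by $\exp(v)\cdot e(y)=e^{i\vartheta(v,y)}e(y')$. After a partition of unity on $G$ and translations of $y$ by elements of $G_p$, we are left with integrals
\begin{equation}\label{e:int}
\iint e^{ik\Psi}a(x,y',t,k)\chi(v)\,dv\,dt,\qquad\Psi=\varphi(x,y',t)+\vartheta(v,y),
\end{equation}
where $\chi$ has small support. If $G_p$ is trivial, there is one such integral and $\chi$ is the Haar density near $0$. We choose linear coordinates on $\g$ so that in this case $\chi(0)=1$.

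We have $(\nabla^L-it\omega_0)e=-i\alpha_t\otimes e$. So \eqref{e:kostant}, for the pair $(1,t)$, shows that the derivative of $\vartheta$ along the left action of $\xi\in\g$ is
\begin{equation}\label{e:theta}
\alpha_t(\xi_X(y'))+\tfrac12\langle\hat\mu_t(y'),\xi\rangle .
\end{equation}
Write $y'=(w',y'_{2n+1})$. The covector $d_y\varphi(x,y',t)$ is independent of $x_{2n+1}$, so by \eqref{e:ph1} it equals $-\alpha_t(y')+O(|z-w'|)$. The function $|\hat\mu_t|$ is invariant under $G$ and $T$. Hence
\begin{equation}\label{e:grad}
|\hat\mu_t(x)|+|\hat\mu_t(y)|\leq C\big(|d_v\Psi|+|z-w'|\big).
\end{equation}
If $p$ lies in no $Y_t$, then $d_v\Psi\neq0$ on the support of the integrand. Integration by parts in $v$ proves the first assertion of the theorem.

Let $x(r)$ be a smooth curve. By \eqref{e:ph1}, the function
\[
\varphi(x(r_1),x(r_2),t)+\int_{r_1}^{r_2}\alpha_t(\dot x)\,dr
\]
vanishes to second order on $r_1=r_2$. By \eqref{e:ph3}, its quadratic part is $\frac i4\mathsf g_t(\dot x,\dot x)(r_1-r_2)^2$. Apply this to $x(r)=\exp(rv)x$, along which $\langle\hat\mu_t,v\rangle$ is constant, and use \eqref{e:theta}. For $y=x$ we obtain
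\begin{equation}\label{e:taylor}
\Psi=\tfrac12\langle\gamma(x)-2t\mu(x),v\rangle+\tfrac i4\mathsf g(v,v)+O(|v|^3),\qquad\mathsf g(v,v):=\mathsf g_t(v_X(x),v_X(x)).
\end{equation}
So $(v,t)=(0,t)$ is a critical point exactly when $x\in Y_t$. There $\Psi=0$ and $d_x\Psi=-d_y\Psi=\alpha_t$.

\subsection{The two expansions}

Suppose that $G_p$ is trivial. For $x$ near $p$, regard $\mathsf g$ as a matrix and $\mu=\mu(x)$ as a column vector. Our normalization of the coordinates on $\g$ gives
\[
\vol_t(x)^2=\det\mathsf g,\qquad\widetilde\vol_t(x)^2=\det(\mathsf g+\mu\mu^\top)>0 .
\]

If $\mu(p)=0$, then $p\in Y_t$ for all $t\in I$, and $\mathsf g$ is positive definite near $p$. Apply stationary phase in $v$, with parameters $(x,y,t)$. By \eqref{e:taylor}, $Q/i=\mathsf g/2$. So the leading term is multiplied by $(4\pi)^{d/2}/\vol_t(x)$. The bound for $\Ima A$ follows from \eqref{e:ph2} and \eqref{e:grad}. This proves (a).

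If $\mu(p)\neq0$, there is a single $t_0$ with $p\in Y_{t_0}$. By \eqref{e:grad}, values of $t$ away from $t_0$ contribute $O(k^{-\infty})$. Apply stationary phase in $(v,t)$, with parameters $(x,y)$. By \eqref{e:taylor},
\[
Q/i=\begin{pmatrix}\mathsf g/2&i\mu\\ i\mu^\top&0\end{pmatrix},\qquad\det(Q/i)=2^{1-d}\mu^\top\operatorname{adj}(\mathsf g)\,\mu=2^{1-d}\big(\widetilde\vol_t(x)^2-\vol_t(x)^2\big).
\]
This determinant is positive. That is clear if $\mathsf g$ is invertible, and otherwise $\vol_t(x)=0<\widetilde\vol_t(x)$. The determinant stays positive along the segment from $Q/i$ to the identity, so the positive square root is the correct branch. Since
\[
(2\pi)^{(d+1)/2}\,2^{(d-1)/2}=\sqrt\pi\,(4\pi)^{d/2},
\]
we obtain the stated leading term. Finally, $\partial_t\Psi=\partial_t\varphi$, so \eqref{e:ph2} and \eqref{e:grad} give the bound for $\Ima A$. This proves (b). \qed

\end{document}
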